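\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Counting numerical semigroups by Frobenius number, multiplicity, and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Li found the exponential growth rate of the number of numerical semigroups with Frobenius number $f$ and multiplicity $m$, for bounded $f/m$. We solve this problem with the genus $g$ prescribed as well. Provided that $g/f$ stays away from its extreme values $1/2$ and $1$, we give an explicit formula for the count that is correct up to a constant factor when $f/m$ is bounded, and whose logarithm is asymptotically correct for all $f/m>2$. The formula reveals phase transitions. For instance, if $\rho^3=\rho+1$, there are $\Theta(\rho^{4g-3f/2})$ semigroups with Frobenius number $f$ and genus $g$ when $0.524<g/f<0.622$, and $\Theta(\rho^{m+g})$ with multiplicity $m$ and genus $g$ when $1.431<g/m<2.814$. We also find the growth rate by genus at every depth. The main tool is a rearrangement inequality for Kunz words.
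\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a set $\Lambda\subseteq\NN$ that contains $0$, is closed under addition, and omits only finitely many nonnegative integers, called its \emph{gaps}. Its three basic invariants are the \emph{multiplicity} $m$ (the least positive element), the \emph{Frobenius number} $f$ (the largest gap), and the \emph{genus} $g$ (the number of gaps). We write $c:=f+1$ for the \emph{conductor} and $q:=\lceil c/m\rceil$ for the \emph{depth}. One always has $c/2\le g\le f$.

The count by a single invariant is known to leading order. Backelin~\cite{backelin} proved that there are $\Theta(2^{f/2})$ semigroups with Frobenius number $f$. Zhai~\cite{zhai} proved that the number with genus $g$ is asymptotic to a constant times $\big(\frac{1+\sqrt5}2\big)^g$. Li then treated $m$ and $f$ together.

\begin{theorem}[Li~\cite{li}]\label{thm:li}
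Fix $q\ge3$ and put $b_q:=\lfloor (q+2)^2/4\rfloor^{1/2}$. If $f/m=q-1+t$ with $0<t<1$, then there are $(b_q^{t}\,b_{q-1}^{1-t})^{m+o(m)}$ numerical semigroups with multiplicity $m$ and Frobenius number $f$.
\end{theorem}

Much less is known when the genus is prescribed along with a second invariant. For given $f$, Singhal~\cite{singhal} and Li~\cite{li} describe the range near the typical value $g=3f/4$, and Seidel~\cite{seidel} gives bounds when $2g-f$ is fixed. For given $m$, Kaplan~\cite{kaplan} proves a recurrence when $2g<3m$ and eventual quasipolynomiality when $m$ is fixed. Zhu~\cite{zhu}, improving on bounds of Bacher~\cite{bacher}, places the growth rate by genus of the semigroups of depth at least $4$ between $1.515$ and $1.550$. Li~\cite[\S6.2]{li} points out why the graph homomorphism method stalls here. It relies on the largest letter of the Kunz word occurring often, and this need not happen when the genus is prescribed.

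In this paper, we determine the order of magnitude of the number $N(m,f,g)$ of numerical semigroups with all three invariants prescribed. For $m<f<2m$ this number is $\binom{f-m-1}{f-g-1}$, and it vanishes if $m\mid f$. So we assume that $f>2m$ and $m\nmid f$.

The answer comes from a simple construction. Choose a \emph{threshold} $a$ in
\[I:=\{a\in\ZZ:\max(m,c/3)\le a\le c/2\}.\]
Include the multiples of $m$, omit all other integers below $a$, and include all integers from $2a$ on except $f,f-m,f-2m,\dots$. Decide the rest in any way such that the set is closed under adding $m$ and no two elements sum to $f$. The result is always a semigroup.

To count these semigroups, suppose a residue class $s$ modulo $m$ has $i_s$, $j_s$, $k_s$ elements in the intervals $[c-2a,a)$, $[a,c-a)$, $[c-a,2a)$, respectively. Define
\[P_{ijk}(x):=\sum_{\substack{0\le u\le i+j,\ 0\le v\le j+k\\ u+v\ge j}}x^{u+v-j},\qquad
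Z_a(x):=x^{c/2}\prod_{s \bmod m}P_{i_sj_sk_s}(x)^{1/2},\qquad M_a:=\inf_{x>0}\frac{Z_a(x)}{x^{g}}.\]
At most four different triples $(i_s,j_s,k_s)$ occur, so $Z_a$ is an elementary function.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Suppose that $m$ is sufficiently large and $(\frac12+\eps)f\le g\le(1-\eps)f$. Then
\begin{equation}\label{eq:main-a}
N(m,f,g)=\exp\big(O(m^{2/3}\log f)\big)\cdot\max_{a\in I}M_a.
\end{equation}
If moreover $f\le m/\eps$, then
\begin{equation}\label{eq:main-b}
N(m,f,g)\asymp \frac1{\sqrt m}\sum_{a\in I}M_a.
\end{equation}
The implied constants depend only on $\eps$.
\end{theorem}

At $x=1$ the best threshold is $c/2+O(1)$, and $Z_a(1)$ is then essentially the expression in Theorem~\ref{thm:li}. For other values of $x$ the best threshold moves, and this produces phase transitions. Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$.

\begin{corollary}\label{cor:fg}
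Put $\gamma_-:=\frac12+\frac16\rho^{-7}\approx0.5233$ and $\gamma_+:=\frac12+\frac12\rho^{-5}\approx0.6226$. As $f\to\infty$ with $g/f\to\gamma$, the number of numerical semigroups with Frobenius number $f$ and genus $g$ is of order
\[\begin{cases}
\dbinom{\lfloor f/6\rfloor}{g-\lfloor f/2\rfloor}\,2^{2f/3-g}&\text{if }\frac12<\gamma<\gamma_-,\\[10pt]
\rho^{4g-3f/2}&\text{if }\gamma_-<\gamma<\gamma_+,\\[4pt]
\dbinom{\lfloor f/2\rfloor}{f-g}&\text{if }\gamma_+<\gamma<1.
\end{cases}\]
\end{corollary}

The count by multiplicity and genus has infinitely many phases, which we list in Corollary~\ref{cor:mg}. For depth and genus we obtain the following. Its last assertion is the growth rate conjectured by Zhu~\cite{zhu}.

\begin{corollary}\label{cor:depth}
For each $q\ge3$ there is an explicitly computable algebraic number $\lambda_q$ such that there are $g^{O(1)}\lambda_q^g$ numerical semigroups with genus $g$ and depth $q$, for large $g$. The number $\lambda_4\approx1.51519$ is the positive root of $\lambda^6-\lambda^3-2\lambda^2-2\lambda-1$, and it is also the growth rate for depth at least $4$.
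\end{corollary}

We also describe the typical semigroup. The \emph{ratio} $r$ of $\Lambda$ is its least element not divisible by $m$. Dually, let $h$ be its largest gap not congruent to $f$ modulo $m$. For a random semigroup of given genus or given Frobenius number, it is known that $f-2m$ is bounded in probability~\cite{backelin,zhu}. This law survives conditioning on all three invariants, once $f$ and $m$ are replaced by $h$ and $r$.

\begin{theorem}\label{thm:structure}
Under the hypotheses of \eqref{eq:main-b}, the proportion of the semigroups counted by $N(m,f,g)$ that have $|h-2r|\ge t$ is $O(e^{-\delta t})$, where $\delta=\delta(\eps)>0$.
\end{theorem}

In place of graph homomorphisms, we use a rearrangement inequality (Theorem~\ref{thm:rearrange}). It says that a weighted count of the sets lying between two given sets can only increase when both are replaced by half-lines of the same genus. We derive it from the four functions theorem of Ahlswede and Daykin~\cite{ad}; the underlying concavity is that of Murota's L-concave functions~\cite{murota}. We combine it with the container method of Kleitman and Winston~\cite{kw} and Sapozhenko~\cite{sapozhenko}. The plan of first locating the rough structure and then penalizing stray elements comes from the solutions of the Cameron--Erd\H os problem~\cite{green,sapozhenko}. Our construction is essentially Li's when $a=c/2$, and that of Bacher and Zhu when also $c=3m$.

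\subsection*{Outline}
Section~\ref{sec:kunz} sets up Kunz words and counts the semigroups in the construction. Section~\ref{sec:upper} contains the upper bound and the proof of Theorem~\ref{thm:main}. The corollaries are derived in Section~\ref{sec:count}, and typical semigroups are described in Section~\ref{sec:dist}. Section~\ref{sec:future} records what we leave open.

Throughout, $\ll$, $\gg$, and $\asymp$ denote inequalities up to constant factors, and $\delta$ is a positive constant that may change from line to line. Constants may depend on $\eps$, on the parameter $K$ below, and on a bound for the depth whenever we assume one.

\section{Kunz words and the functions $Z_a$}\label{sec:kunz}

In this section, we interpret $Z_a$ as a generating function and prove the lower bound.

\subsection{Kunz words}
An \emph{$m$-set} is a set $X\subseteq\ZZ$ that is bounded below, contains all large integers, and satisfies $X+m\subseteq X$. Let $X_s$ be its least element congruent to $s$ modulo $m$. The integers $(X_s-s)/m$ for $0\le s<m$ form the \emph{Kunz word} of $X$, and their sum is the \emph{genus} $g(X)$. For a semigroup this is the usual genus. We have $g([\alpha,\infty))=\alpha$ and
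\begin{equation}\label{eq:genus}
g(X+z)=g(X)+z,\qquad g(X)-g(Y)=\#(Y\setminus X)-\#(X\setminus Y).
\end{equation}

Call $X$ \emph{admissible} if $f\notin X+X$, that is, if $X_s+X_{f-s}\ge f+m$ for all $s$. As in~\cite{bacher,zhu}, we group the residue classes into \emph{blocks} $\{s,f-s\}$. At most two blocks consist of a single class. Summing over classes gives
\begin{equation}\label{eq:defect}
g(X)=\frac c2+\frac12\sum_{s\bmod m}\frac{X_s+X_{f-s}-f-m}{m}.
\end{equation}

For $m$-sets $A$ and $B$, let $\cF(A,B)$ be the family of admissible $m$-sets $X$ with $B\subseteq X\subseteq A$. Given $x>0$, put
\[W_s(A,B):=\sum_{y,y'}x^{(y+y'-f-m)/m},\qquad Z(A,B):=x^{c/2}\prod_{s\bmod m}W_s(A,B)^{1/2}.\]
The sum runs over $y\equiv s$ and $y'\equiv f-s$ with $A_s\le y\le B_s$, $A_{f-s}\le y'\le B_{f-s}$, and $y+y'\ge f+m$. When $A=[\alpha,\infty)$ and $B=[\beta,\infty)$, we write $W_s(\alpha,\beta)$ and $Z(\alpha,\beta)$.

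\begin{lemma}\label{lem:product}
We have $\sum_{X\in\cF(A,B)}x^{g(X)}\le Z(A,B)$. For $a\in I$ we have $W_s(a,2a)=P_{i_sj_sk_s}(x)$, and so $Z(a,2a)=Z_a(x)$.
\end{lemma}

\begin{proof}
A member of $\cF(A,B)$ is specified by an independent choice in each block. By \eqref{eq:defect}, a block with two classes contributes the factor $W_s=(W_sW_{f-s})^{1/2}$. A block with one class contributes $\sum_y x^{(2y-f-m)/(2m)}$, summed over the permitted $y$, and the square of this is a subsum of $W_s$.

Now take $A=[a,\infty)$ and $B=[2a,\infty)$, and write $y=A_s+vm$ and $y'=A_{f-s}+um$. Then $0\le v\le j_s+k_s$ and $0\le u\le i_s+j_s$, while $A_s+A_{f-s}=f+m-j_sm$.
\end{proof}

\subsection{The functions $Z_a$}
For $a\in I$, every triple $(i,j,k)$ that occurs satisfies
\begin{equation}\label{eq:sizes}
\min(i+j,\,j+k)\ge\max(1,q/6),\qquad i+j+k\le q.
\end{equation}
At least half of the pairs $(u,v)$ in the rectangle satisfy $u+v\ge j$, so the sum defining $P_{ijk}$ has $\asymp q^2$ terms. The coefficient of $x^d$ in $P_{ijk}$ is
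\begin{equation}\label{eq:coeff}
1+\min(d+j,\ i+j,\ j+k,\ i+j+k-d)\qquad(0\le d\le i+j+k).
\end{equation}

Say that $x$ is \emph{$K$-moderate} if $|\log x|\le K/q$. For such $x$, all terms of $P_{ijk}(x)$ are $\asymp1$. Let $M_a^K$ be the minimum of $x^{-g}Z_a(x)$ over $K$-moderate $x$. The function $\mu_a(x):=xZ_a'(x)/Z_a(x)$ is increasing, and $x^{-g}Z_a(x)$ is smallest where $\mu_a(x)=g$.

\begin{lemma}\label{lem:tilt}
Under the hypotheses of \eqref{eq:main-a}, there are constants $K,\eta>0$ depending only on $\eps$, and a threshold $a^*\in I$, such that the following hold for $a\in I$.
\begin{itemize}
\item[(i)] If $a\ge a^*$, then $\mu_a(e^{-K/q})\le g-\eta f/2$ and $\mu_a(e^{K/q})\ge g+\eta f/2$. In particular, $M_a^K=M_a$.
\item[(ii)] If $a<a^*$, then $M_a\le M_a^K\le e^{-(a^*-a)/q}M_{a^*}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_s$ be the exponent of a random term of $P_{i_sj_sk_s}(x)$, chosen with probability proportional to its value. Since $\sum_s(i_s+j_s+k_s)=4a-c$,
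\[\mu_a(x)=\frac c2+\frac12\sum_s\mathbb E[d_s]=2a-\frac12\sum_s\mathbb E[i_s+j_s+k_s-d_s].\]
Number the coefficients \eqref{eq:coeff} by $n=0,1,\dots$ from either end. The ratio of coefficient $n+1$ to coefficient $n$ is at most $(n+2)/(n+1)$. For $x<1$, comparison with the law proportional to $(n+1)x^n$ gives $\mathbb E[d_s]\le 2x/(1-x)\le2/|\log x|$. For $x>1$, the bound $2/\log x$ holds in the same way for $\mathbb E[i_s+j_s+k_s-d_s]$. As $mq\le2f$, we get
\[\mu_a(e^{-K/q})\le c/2+2f/K,\qquad \mu_a(e^{K/q})\ge2a-2f/K.\]
By \eqref{eq:sizes}, a positive proportion of the terms have $i+j+k-d\gg q$. Hence $\mu_a(e^{4/q})\le2a-2\eta f$ for some constant $\eta\in(0,\eps/2]$. Take $K:=8/\eta$, and let $a^*$ be the least $a\in I$ with $2a\ge g+\eta f$. This exists because $g\le(1-\eps)f$, and (i) follows.

For (ii), we may assume $a^*>\min I$. Then $\mu_{a^*}(e^{4/q})<g$, so the $K$-moderate $x$ attaining $M_{a^*}$ exceeds $e^{4/q}$. It suffices to show that $Z_{a+1}(x)\ge e^{1/q}Z_a(x)$ for this $x$ whenever $a,a+1\in I$.

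Raising $\beta$ by $1$ raises a single $B_s$ by $m$. Adding $m$ to the corresponding variable shows that $Z(\alpha,\beta)$ grows by a factor of at least $x$. Raising $\alpha$ by $1$ deletes the lowest of at least $1+q/6$ values of a variable. Since $x\ge1$, this value carries the least weight, so $Z$ retains a fraction at least $e^{-6/q}$. Thus $Z_{a+1}(x)\ge x^2e^{-6/q}Z_a(x)$, which is enough.
\end{proof}

\subsection{The lower bound}
For $a\in I$, let $\cT_a$ be the set of numerical semigroups with multiplicity $m$ and Frobenius number $f$ that satisfy $r\ge a$ and $h<2a$. Let $T_a(g)$ be the number of these with genus $g$.

\begin{proposition}\label{prop:lower}
In the setting of Lemma~\ref{lem:tilt}, we have $T_a(g)\gg q^{-5}m^{-1/2}M_a$ for $a\ge a^*$.
\end{proposition}

\begin{proof}
We claim that $\cT_a$ consists of the admissible $m$-sets $X$ with $X_0=0$, $X_f=f+m$, and $a\le X_s<2a+m$ for all other classes $s$. Only closure under addition needs checking. If $y,y'\in X$ are not multiples of $m$, then $y+y'\ge2a$. So $y+y'\in X$ unless it is one of $f,f-m,\dots$, which admissibility forbids.

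Hence $G(x):=\sum_nT_a(n)x^n$ is a product over blocks. It differs from $Z_a(x)$ only at the block $\{0,f\}$ and at the blocks with one class, so $G(x)\gg q^{-4}Z_a(x)$ for $K$-moderate $x$.

Choose $\Lambda\in\cT_a$ with probability $x^{g(\Lambda)}/G(x)$. Its genus has mean $\mu_a(x)+O(q)$ and standard deviation $O(q\sqrt m)$. By \eqref{eq:coeff}, its law is a convolution of log-concave laws, and so is log-concave. Chebyshev's inequality gives a value within $O(q\sqrt m)$ of the mean with probability $\gg1/(q\sqrt m)$. By unimodality, every mode has the same two properties.

Since $q\sqrt m=o(f)$, Lemma~\ref{lem:tilt}(i) shows that the modes are below $g$ at $x=e^{-K/q}$ and above $g$ at $x=e^{K/q}$. By log-concavity, $g$ is a mode for some $x$ in between. For this $x$,
\[T_a(g)\gg\frac{x^{-g}G(x)}{q\sqrt m}\gg q^{-5}m^{-1/2}M_a.\qedhere\]
\end{proof}

\section{Kunz words of fixed genus}\label{sec:upper}

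In this section, we prove Theorem~\ref{thm:main}. We cover the semigroups by a few families $\cF(A,B)$ in which $g(B)$ is at most about $2g(A)$. The rearrangement inequality then compares each family with the construction whose threshold is $g(A)$.

\subsection{A rearrangement inequality}

\begin{theorem}\label{thm:rearrange}
For all $m$-sets $A,B$ and all $x>0$, we have $Z(A,B)\le Z(g(A),g(B))$.
\end{theorem}

\begin{proof}
For $p\in\ZZ^4$, define $\phi_p(u,v):=x^{v-u}$ if $p_1\le u\le p_3$, $p_2\le v\le p_4$, and $u\le v$, and $\phi_p(u,v):=0$ otherwise. Let $H(p)$ be the sum of $\phi_p$ over $\ZZ^2$. Then $H(p+\one)=H(p)$, where $\one=(1,1,1,1)$.

Write $\wedge$ and $\vee$ for coordinatewise minimum and maximum. For all $\zeta,\zeta'\in\ZZ^2$,
\[\phi_p(\zeta)\,\phi_{p'}(\zeta')\le\phi_{p\wedge p'}(\zeta\wedge\zeta')\,\phi_{p\vee p'}(\zeta\vee\zeta').\]
The four functions theorem~\cite{ad} states that an inequality of this form between four nonnegative functions on a finite distributive lattice implies the same inequality between their total sums. Applying it to a large box in $\ZZ^2$ gives
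\begin{equation}\label{eq:super}
H(p)H(p')\le H(p\wedge p')H(p\vee p').
\end{equation}

For $0\le s<m$, the substitution $y=s+vm$, $f+m-y'=s+um$ shows that $W_s(A,B)=H(p^s)$, where
\[p^s:=\tfrac1m\big(f+m-B_{f-s}-s,\ \ A_s-s,\ \ f+m-A_{f-s}-s,\ \ B_s-s\big).\]
These vectors sum to $\sigma:=(c-g(B),\,g(A),\,c-g(A),\,g(B))$. For the half-lines with the same genera, the corresponding vectors are $\lfloor(\sigma+t\one)/m\rfloor$ for $0\le t<m$. So we must prove
\begin{equation}\label{eq:jensen}
\prod_{s=0}^{m-1}H(p^s)\le\prod_{t=0}^{m-1}H\big(\lfloor(\sigma+t\one)/m\rfloor\big).
\end{equation}

List the $mn$ vectors $p^s+l\one$ with $0\le s<m$ and $0\le l<n$. Repeatedly replace adjacent entries $p,p'$ by $p\wedge p',p\vee p'$ until all four coordinates are sorted, and call the result $\tilde p^{\,0},\dots,\tilde p^{\,mn-1}$. By \eqref{eq:super}, the $n$th power of the left side of \eqref{eq:jensen} is at most $\prod_tH(\tilde p^{\,t})$.

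If $\max_sp^s_i\le y\le n+\min_sp_i^s$, then exactly $my-\sigma_i$ of the listed vectors have $i$th coordinate less than $y$. Hence $\tilde p^{\,t}=\lfloor(\sigma+t\one)/m\rfloor$, except for a number of indices $t$ at the two ends that is bounded as $n\to\infty$. The values of $H$ at those indices are bounded too. Taking $n$th roots and letting $n\to\infty$ proves \eqref{eq:jensen}.
\end{proof}

\subsection{Containers}
Fix values of $r$ and $h$ that occur for some semigroup with multiplicity $m$ and Frobenius number $f$. Put $w:=h-2r$, which is nonzero since $2r\in\Lambda$, and put $\nu:=\min(|w|,m)$. The errors in the next lemma are measured against $w$ rather than $m$. This is what will allow us to lose only a constant factor.

\begin{lemma}\label{lem:containers}
There are a positive integer $E=O(|w|\nu^{-1/3}+q)$ and a family of at most $\exp(O(\nu^{2/3}\log(2|w|)))$ pairs of $m$-sets $(A,B)$, called \emph{containers}, such that every semigroup with invariants $m,f,r,h$ lies in some $\cF(A,B)$. Each container satisfies $[c,\infty)\subseteq B\subseteq A\subseteq\NN$ and $r-E\le g(A)\le r+|w|+1$, and has an integer $z$ with
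\begin{equation}\label{eq:container}
\#\big(A\setminus[z,\infty)\big)\le E,\qquad \#\big((A+z)\setminus B\big)\le E.
\end{equation}
If $w<0$, then $g(A)=r+O(q)$ and $g(B)=h+O(q)$.
\end{lemma}

\begin{proof}
We construct $A$ and $B$ with $\Lambda\setminus m\ZZ\subseteq A\subseteq[r,\infty)$ and $(h,\infty)\subseteq B\subseteq\Lambda\cup(h,\infty)$. At the end we add $m\NN$ to $A$ and delete $f-m\NN$ from $B$. This gives $B\subseteq\Lambda\subseteq A$ and changes the genera and the counts in \eqref{eq:container} by $O(q)$.

If $w<0$, take $A=[r,\infty)$, $B=(h,\infty)$, and $z=r$.

Suppose $w>0$, and let $S:=(\Lambda\setminus m\ZZ)\cup(r+w,\infty)$. This is an $m$-set with $S+S\subseteq\Lambda\cup(h,\infty)$. Put $\ell:=\lceil\nu^{2/3}\rceil$, and let $F$ consist of the $\ell$ smallest of the numbers $S_0,\dots,S_{m-1}$. Then $F\subseteq[r,r+w+\ell]$. For $y\ge r$, define
\[\Gamma(y):=(y+F+m\NN)\cap[2r,h],\]
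which is empty if $y>r+w$.

Start with $B=(h,\infty)$. As long as some $y\in S$ has $\#(\Gamma(y)\setminus B)\ge w\nu^{-2/3}$, choose such a $y$ and add $\Gamma(y)$ to $B$. This stops after at most $2\nu^{2/3}$ steps. Then set
\[A:=\big\{y\in(F+m\NN)\cup[\max F,\infty):\ \#(\Gamma(y)\setminus B)<w\nu^{-2/3}\big\}.\]
Both $A$ and $B$ are $m$-sets, and $S\subseteq A$, so $g(A)\le r+w+1$. The pair is determined by $F$ and the chosen elements $y$. These are $O(\nu^{2/3})$ integers in an interval of length $O(w)$, which bounds the number of containers.

The elements of $F$ lie in distinct classes, and at most $2\nu$ classes have $A_s\le r+w$. Therefore
\[\sum_{z\in F}\#\big((A+z)\setminus B\big)=\sum_{s\bmod m}\#\big(\Gamma(A_s)\setminus B\big)\le2w\nu^{1/3}.\]
So some $z\in F$ has $\#((A+z)\setminus B)\le2w\nu^{-1/3}$. The elements of $A$ below $z$ lie in $(F+m\NN)\cap[r,r+w+\ell]$, so they number at most $\ell(2+w/m)=O(w\nu^{-1/3})$.
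\end{proof}

For a container $(A,B)$, write $\alpha:=g(A)$ and $\beta:=g(B)$. By \eqref{eq:genus} and \eqref{eq:container},
\begin{equation}\label{eq:z}
\beta-\alpha-E\le z\le\alpha+E,\qquad\text{and so}\qquad\beta\le2\alpha+2E.
\end{equation}
The \emph{threshold} of the container is the point $a\in I$ nearest to $\alpha$. Its \emph{deviation} is $D:=|\alpha-a|+|\beta-2a|$.

\begin{lemma}\label{lem:compare}
For $K$-moderate $x$, we have $Z(A,B)\le e^{O(E/q)}Z_a(x)$. If the depth is bounded, then $Z(A,B)\le e^{O(E)-\delta D}Z_a(x)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rearrange}, it suffices to bound $Z(\alpha,\beta)$. The conditions $y,y'<\beta+m$ and $y+y'\ge f+m$ force $y,y'\ge c-\beta$. Thus $Z(\alpha,\beta)=Z(\alpha',\beta)$, where $\alpha':=\max(\alpha,c-\beta)$.

We claim that $\beta\le2a+2E$ and $\alpha'\ge a-2E$. The first follows from \eqref{eq:z} unless $a<\alpha$, in which case $a=\max I$ and $\beta\le c\le2a+1$. The second is clear unless $a>\alpha$. In that case $a=\min I$, and we use $\alpha'\ge m-E$ together with $3\alpha'\ge2\alpha+c-\beta\ge c-2E$.

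So $W_s(\alpha',\beta)$ is a subsum of $W_s(a-2E,2a+2E)$ for every $s$. Pass from $(a,2a)$ to $(a-2E,2a+2E)$ in $4E$ unit steps. Each step adds $O(q)$ terms to at most two factors $W_s$, which already have $\gg q^2$ terms. All terms are $\asymp1$, since $E=O(f)$. Hence $Z(a-2E,2a+2E)\le e^{O(E/q)}Z_a(x)$, which gives the first bound.

Now let the depth be bounded, and put $\Delta:=\max(\alpha'-a,0)+\max(2a-\beta,0)$. Since $\Delta=O(m)$, there are $\gg\Delta$ classes $s$ that meet $[a,\alpha')\cup[\beta,2a)$. Both the lowest and the highest permitted value of $y$ occur in $W_s(a,2a)$, because $3a>f$. So for each of these classes $W_s(\alpha',\beta)$ is a proper subsum of $W_s(a-2E,2a+2E)$, and it is smaller by a constant factor. This gains a factor $e^{-\delta\Delta}$. Finally, $D=O(\Delta+E)$ by \eqref{eq:z} and the claim.
\end{proof}

\subsection{The upper bound}
A container of small deviation is close to the construction. We show that its members can rarely accommodate an element $r$ far below $a$ or a gap $h$ far above $2a$.

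\begin{proposition}\label{prop:upper}
Fix $K$ and let the depth be bounded. For every $g$, the number of numerical semigroups with invariants $m,f,g,r,h$ is
\[\ll m^{-1/2}e^{-\delta|h-2r|}\sum_{a\in I}e^{-\delta|a-r|}M_a^K.\]
In particular, $N(m,f,g)\ll m^{-1/2}\sum_{a\in I}M_a^K$.
\end{proposition}

\begin{proof}
Here $\nu\asymp|w|$ and $E=O(|w|^{2/3})$. Fix a container with threshold $a$, and let $x$ attain $M_a^K$. Choose $X\in\cF(A,B)$ with probability proportional to $x^{g(X)}$. The blocks are independent, and every possible state of a block has probability $\gg1$. Let $\pi$ be the probability that $X$ is a semigroup with the given invariants. We claim that
\begin{equation}\label{eq:pi}
\pi\ll m^{-1/2}(D+E)\qquad\text{and}\qquad\pi\ll m^{-1/2}e^{O(D+E)-\delta|w|}.
\end{equation}
Both bounds are trivial if $D+E\gg m$. So assume that $D+E$ is at most a small constant times $m$.

Call a block \emph{clean} if it has two classes and, on these classes, $A$ agrees with $[a,\infty)$ and $B$ agrees with $[2a,\infty)$. By \eqref{eq:z}, we have $z=a+O(D+E)$. By \eqref{eq:genus} and \eqref{eq:container}, the set $A$ differs from $[z,\infty)$, and $B$ differs from $A+z$, in $O(D+E)$ elements. So all but $O(D+E)$ blocks are clean, and we may assume that at least $m/3$ are.

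By \eqref{eq:coeff}, the contribution of a clean block to \eqref{eq:defect} takes each of the values $0$ and $1$ with probability $\gg1$. The Kolmogorov--Rogozin inequality~\cite{rogozin} says that a sum of $n$ independent such variables takes any given value with probability $O(n^{-1/2})$. This proves the first bound. If $w<0$, then $|w|=O(D+E)$, and the second bound follows as well.

Suppose $w>0$. In a clean block, any given integer $y\ge a$ belongs to $X$ with probability $\gg1$, because $3a>f$. Likewise, any given integer $y<2a$ is missing from $X$ with probability $\gg1$. Since $w=(h-2a)+2(a-r)$, one of the following cases holds. In each, we define an event for every integer $y$ with $a\le y<a+\min(w/4,m/10)$.

\smallskip\noindent\textbf{Case 1: $a-r\ge w/4$.} The event is that $y\in X$ and $y+r\notin X$. Here $y+r<2a$. As $m\nmid r$, the two integers lie in different blocks unless $2y+r\equiv f$.

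\smallskip\noindent\textbf{Case 2: $h-2a\ge w/2$.} The event is that $y\in X$ and $h-y\in X$. Here $h-y\ge a$. As $h\not\equiv f$, the two integers lie in different blocks unless $2y\equiv h$.

\smallskip
None of these events occurs if $X$ is a semigroup that contains $r$ and omits $h$. Each block is involved in at most four events. So we can select at least $\delta w-O(D+E)$ events, each involving two distinct clean blocks, with no block used twice. The selected events are independent and each has probability $\gg1$. The probability that none occurs is therefore at most $e^{O(D+E)-\delta w}$. At least $m/10$ clean blocks remain unused. Conditionally on all other blocks, the genus equals $g$ with probability $O(m^{-1/2})$. This proves \eqref{eq:pi}.

By Lemmas~\ref{lem:product} and~\ref{lem:compare}, the container holds at most $\pi e^{O(E)-\delta D}M_a^K$ of the semigroups being counted. Bound $\pi$ by a weighted geometric mean of the two estimates in \eqref{eq:pi}, with a small constant weight on the second. The count is then
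\[\ll m^{-1/2}e^{O(E)-\delta(D+|w|)}M_a^K.\]
We have $|a-r|\le D+O(|w|)$. Both $e^{O(E)}$ and the number of containers are subexponential in $|w|$, so summing over containers gives the first assertion. Summing over $r$ and $h$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $a^*$ from Lemma~\ref{lem:tilt}. That lemma shows that $\max_aM_a^K=\max_aM_a$ and that this maximum is attained at some $a\ge a^*$. So Proposition~\ref{prop:lower} gives the lower bound in \eqref{eq:main-a}.

For the upper bound, there are $O(f^2)$ choices of $(r,h)$. Each has $\exp(O(m^{2/3}\log f))$ containers, and $E/q=O(m^{2/3})$. By Lemmas~\ref{lem:product} and~\ref{lem:compare}, a container with threshold $a$ holds at most $e^{O(E/q)}M_a^K$ semigroups of genus $g$. This proves \eqref{eq:main-a}.

Now let $f\le m/\eps$, and put $\Sigma:=m^{-1/2}\sum_{a\in I}M_a$. By Lemma~\ref{lem:tilt}, the sums $\sum_aM_a$, $\sum_aM_a^K$, and $\sum_{a\ge a^*}M_a$ have the same order. Let $N_t$ count the semigroups with invariants $m,f,g$ and $|h-2r|\ge t$. Proposition~\ref{prop:upper} gives
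\begin{equation}\label{eq:tail}
N_t\ll e^{-\delta t}\,\Sigma,
\end{equation}
and $t=0$ is the upper bound in \eqref{eq:main-b}.

A semigroup lies in $\cT_a$ only if $h<2a\le2r$, and so for at most $|h-2r|$ values of $a$. By Proposition~\ref{prop:lower} and \eqref{eq:tail}, for every positive integer $t_0$,
\[\Sigma\ll\sum_{a\in I}T_a(g)\le\sum_{t\ge1}N_t\le t_0N(m,f,g)+O(e^{-\delta t_0}\Sigma).\]
Taking $t_0$ to be a large constant gives $N(m,f,g)\gg\Sigma$.
\end{proof}

\section{Counting numerical semigroups by two invariants}\label{sec:count}

The function $Z_a$ simplifies in two cases. When $m=a$, it equals
\[U_a(x):=x^{c/2}(2+x)^{c/2-a}(1+x)^{3a-c}.\]
When $c=2a$, write $a=pm+t$ with $p\in\ZZ$ and $0\le t<m$. Then $Z_a$ equals
\[V_a(x):=Q_p(x)^{m-t}Q_{p+1}(x)^t,\qquad\text{where } Q_p(x):=x^p+x^{p+1}+\dots+x^{2p}.\]
These cases dominate when we sum over $m$ or over $f$.

\begin{lemma}\label{lem:UV}
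For $a\in I$ and $x>0$, we have $Z_a(x)\le\min(U_a(x),V_a(x))$. If the depth is bounded and $x$ is $K$-moderate, then $Z_a(x)\le e^{-\delta(a-m)}U_a(x)$ and $Z_a(x)\le e^{-\delta(c-2a)}V_a(x)$.
\end{lemma}

\begin{proof}
In a chain of $i+j+k$ points, assign to the term $(u,v)$ of $P_{ijk}$ the final segments $X$ and $Y$ of sizes $j+k-v$ and $k+u$. Then $P_{ijk}(x)=\sum x^{\#(Y\setminus X)}$, summed over final segments $X\subseteq Y$ such that $X$ avoids the first $i$ points and $Y$ contains the last $k$. Allowing arbitrary subsets gives $P_{ijk}(x)\le(1+x)^{i+k}(2+x)^j$. This is strict when $j+k\ge2$, which holds for $\min(a-m,m)$ classes.

Dropping the condition $u+v\ge j$ instead gives $P_{ijk}(x)\le x^{-j}(1+\dots+x^{i+j})(1+\dots+x^{j+k})$. This is strict when $j\ge1$, which holds for $\min(c-2a,m)$ classes. Now multiply over all classes.
\end{proof}

\subsection{Frobenius number and genus}

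\begin{proof}[Proof of Corollary~\ref{cor:fg}]
For real $a\in[c/3,c/2]$ and $x=e^\theta$, put $L(a,\theta):=\log U_a(x)-g\theta$. This is convex in $\theta$, with second derivative $\asymp f$ for bounded $\theta$. It is linear in $a$, with slope $\log\frac{(1+x)^3}{2+x}$. The slope has positive derivative in $\theta$ and vanishes at $x=\rho-1=\rho^{-4}$. The equation $\partial_\theta L=0$ reads
\begin{equation}\label{eq:mean}
g=\frac c2+\Big(\frac c2-a\Big)\frac x{2+x}+(3a-c)\frac x{1+x}.
\end{equation}
We choose a solution $(a_0,\theta_0)$ as follows, and write $L_0:=L(a_0,\theta_0)$.

If $\gamma>\gamma_+$, take $a_0=c/2$, so that $e^{\theta_0}>\rho-1$. If $\gamma<\gamma_-$, take $a_0=c/3$, so that $e^{\theta_0}<\rho-1$. In both of these \emph{pinned} cases,
\begin{equation}\label{eq:pinned}
L(a,\theta_0)\le L_0-\delta|a-a_0|.
\end{equation}
If $\gamma_-<\gamma<\gamma_+$, take $e^{\theta_0}=\rho-1$. Then $a_0/c$ tends to a point of $(1/3,1/2)$, and $L(a,\theta_0)=L_0$ for all $a$. In this \emph{free} case, taking $\theta-\theta_0$ to be a small constant multiple of $(a_0-a)/f$ gives
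\begin{equation}\label{eq:free}
\min_{|\theta-\theta_0|\le1}L(a,\theta)\le L_0-\delta(a-a_0)^2/f.
\end{equation}
Put $R:=1$ in the pinned cases and $R:=\sqrt f$ in the free case. We show that the count is of order $Rf^{-1/2}e^{L_0}$. This is the stated formula, by Stirling's approximation in the pinned cases and because $e^{L_0}=\rho^{4g-3c/2}$ in the free case.

\smallskip\noindent\emph{Lower bound.} If $|a-a_0|=O(R)$, then $L(a,\theta_0)=L_0+O(1)$ and $\partial_\theta L(a,\theta_0)=O(\sqrt f)$. Convexity gives $\inf_\theta L(a,\theta)\ge L_0-O(1)$. Apply \eqref{eq:main-b} with $m=a$ for $\gg R$ such integers $a\in(c/3,f/2)$.

\smallskip\noindent\emph{Upper bound.} There are at most $(f/m+1)^m$ Kunz words for each $m$. Since $e^{L_0}$ is exponentially large in $f$, the multiplicities $m\le\eps'f$ are negligible for a small constant $\eps'$. For $\eps'f<m<f/2$, use Proposition~\ref{prop:upper} and Lemma~\ref{lem:UV} with $K$ large, and sum the geometric series over $m\le a$. These multiplicities contribute
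\[\ll f^{-1/2}\sum_{c/3\le a\le c/2}\ \min_{|\theta-\theta_0|\le1}e^{L(a,\theta)}.\]
The multiplicities $m>f/2$ contribute $\binom{\lfloor(f-1)/2\rfloor}{f-g}$, which is $\ll f^{-1/2}e^{L(c/2,\theta)}$ for bounded $\theta$. Now apply \eqref{eq:pinned} or \eqref{eq:free}.
\end{proof}

\subsection{Multiplicity and genus}
The ratio
\[Q_{p+1}(x)/Q_p(x)=x+x^2/(1+x^{-1}+\dots+x^{-p})\]
increases in $x$ and decreases in $p$. For $p\ge1$, it equals $1$ at the positive root $\xi_p$ of $x^{p+1}+x^{p+2}=1$. Put $\xi_0:=0$, and let $\gamma_p^-$ and $\gamma_p^+$ be the limits of $xQ_p'(x)/Q_p(x)$ at $\xi_{p-1}$ and $\xi_p$. Then $1=\gamma_1^-<\gamma_1^+<\gamma_2^-<\gamma_2^+<\cdots$, and this sequence tends to infinity.

\begin{corollary}\label{cor:mg}
As $m\to\infty$ with $g/m\to\gamma$, the number of numerical semigroups with multiplicity $m$ and genus $g$ is of order
\[\begin{cases}
m^{-1/2}\inf_{x>0}x^{-g}Q_p(x)^m&\text{if }\gamma_p^-<\gamma<\gamma_p^+,\\
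\xi_p^{-g}\,Q_p(\xi_p)^m&\text{if }\gamma_p^+<\gamma<\gamma_{p+1}^-.
\end{cases}\]
In particular, it is of order $\binom m{g-m}$ for $1<\gamma<\gamma_1^+\approx1.4302$, and of order $\rho^{m+g}$ for $\gamma_1^+<\gamma<\gamma_2^-\approx2.8150$.
\end{corollary}

\begin{proof}
Put $L(a,\theta):=\log V_a(e^\theta)-g\theta$ for real $a\ge m$. This is concave and piecewise linear in $a$, with slope $\log(Q_{p+1}/Q_p)$ on $[pm,(p+1)m]$. Solve $\partial_\theta L(a_0,\theta_0)=0$ with $a_0=pm$ in the first case, and with $e^{\theta_0}=\xi_p$ and $pm<a_0<(p+1)m$ in the second. In the first case, \eqref{eq:pinned} holds. In the second, \eqref{eq:free} holds with $m$ in place of $f$, because $L$ lies below the extension of its linear piece through $a_0$. Put $R:=1$ or $R:=\sqrt m$ accordingly.

The depth is bounded since $f<2g$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:UV}, summed over $f$, the semigroups with $f>2m$ number
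\[\ll m^{-1/2}\sum_{m\le a\le g}\ \min_{|\theta-\theta_0|\le1}e^{L(a,\theta)}\ll Rm^{-1/2}e^{L(a_0,\theta_0)}.\]
Those with $f<2m$ number $\binom{m-1}{g-m+1}$, which is bounded by a constant times the term $a=m$.

For the lower bound, take $\gg R$ integers $a>m$ with $|a-a_0|=O(R)$. For each, choose $f\in\{2a,2a+1\}$ not divisible by $m$. Then $g/f$ stays away from $1/2$ and $1$, we have $a\ge a^*$, and $Z_a(x)\asymp V_a(x)$ for $K$-moderate $x$. Hence $M_a=M_a^K\gg e^{L(a_0,\theta_0)}$, as in the previous proof. Summing \eqref{eq:main-b} over these distinct values of $f$ gives the lower bound. For the last assertion, note that $\xi_1=1/\rho$ and $Q_1(\xi_1)=\rho$.
\end{proof}

\subsection{Depth and genus}
Write $\log Z_a(x)=m\,\Psi(c/m,a/m;x)$. Thus
\[\Psi(\kappa,\tau;x)=\frac\kappa2\log x+\frac12\int_0^1\log P_{i_sj_sk_s}(x)\,ds,\]
where $i_s,j_s,k_s$ now count the points of $s+\ZZ$ in $[\kappa-2\tau,\tau)$, $[\tau,\kappa-\tau)$, $[\kappa-\tau,2\tau)$. This function is continuous. It is linear in $(\kappa,\tau)$ on each cell cut out by the lines on which one of $\tau$, $\kappa-2\tau$, $\kappa-3\tau$, $\kappa-4\tau$ is an integer. It increases strictly in $x$, tends to $-\infty$ as $x\to0$, and is positive at $x=1$. Define $\lambda_q$ by
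\[\max\big\{\Psi(\kappa,\tau;1/\lambda_q):\ q-1\le\kappa\le q,\ \ \max(1,\kappa/3)\le\tau\le\kappa/2\big\}=0.\]
The maximum may be taken over finitely many rational points, so $\lambda_q$ is algebraic and computable.

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
At $x=1/\lambda_q$ we have $Z_a(x)\le1$ whenever the depth is $q$. So Proposition~\ref{prop:upper} gives the upper bound.

For the lower bound, let $(\kappa,\tau)$ attain the maximum and put $\gamma:=x\,\partial_x\Psi(\kappa,\tau;x)$, which lies in $(\kappa/2,\kappa)$. Choose integers $m=g/\gamma+O(1)$, $f=\kappa m+O(1)$, and $a=\tau m+O(1)$ with $(q-1)m<f<qm$ and $a\in I$. Then $Z_a(x)\asymp1$ and $\mu_a(x)=g+O(1)$. By convexity $M_a\gg\lambda_q^g$, and \eqref{eq:main-b} applies.

Now let $x\approx0.65998$ be the positive root of $Q_1(x)Q_2(x)=1$, so that $1/x$ is the root in the statement. We claim that $\Psi(\kappa,\tau;x)\le0$ whenever $\kappa\ge3$ and $\kappa/3\le\tau\le\kappa/2$, with equality at $(3,3/2)$. For $\tau\ge3/2$ this follows from $Z_a\le V_a$, since $x<\xi_1$ makes $V_a(x)$ decrease in $a$. The remaining region is the triangle $3\le\kappa\le3\tau\le9/2$. The only vertices of cells in it with $\tau<3/2$ have $\kappa=3$ and $\tau=1,\frac54,\frac43$. At these points, respectively,
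\begin{align*}
e^{2\Psi}&=x^3(2+x)<0.77,\\
e^{4\Psi}&=x^6(1+x)^2(2+2x+x^2)<0.86,\\
e^{6\Psi}&=x^9(1+x)^4(2+3x+2x^2+x^3)<0.93.
\end{align*}
So $\lambda_4=1/x$ and $\lambda_q\le\lambda_4$ for all $q\ge4$. Finally, at most $\sum_{m\le2g/q_0}(2g/m+1)^m$ semigroups of genus $g$ have depth greater than $q_0$. This is $O(1.5^g)$ for a large constant $q_0$.
\end{proof}

\section{Distributions on numerical semigroups of fixed genus}\label{sec:dist}

Since our upper and lower bounds agree up to a constant, they also describe typical semigroups.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Divide \eqref{eq:tail} by \eqref{eq:main-b}.
\end{proof}

The three phases of Corollary~\ref{cor:fg} can be seen in the multiplicity. As $g/f$ decreases from $\gamma_+$ to $\gamma_-$, the typical value of $m/f$ moves linearly from $1/2$ to $1/3$.

\begin{corollary}
Let $m$ be the multiplicity of a uniformly random numerical semigroup with Frobenius number $f$ and genus $g$, where $f\to\infty$ and $g/f\to\gamma$. Then the following quantity is bounded in probability:
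\[m-f/3\ \text{ if }\tfrac12<\gamma<\gamma_-,\qquad \frac{m-m_0}{\sqrt f}\ \text{ if }\gamma_-<\gamma<\gamma_+,\qquad m-f/2\ \text{ if }\gamma_+<\gamma<1.\]
Here $m_0$ is defined by $g=f/2+\rho^{-7}(f/2-m_0)+\rho^{-5}(3m_0-f)$.
\end{corollary}

\begin{proof}
By \eqref{eq:mean}, the three centers are within $O(1)$ of the point $a_0$ in the proof of Corollary~\ref{cor:fg}. In that proof, the pair $(m,a)$ with $\eps'f<m<f/2$ accounts for a proportion $O(e^{-\delta(a-m)-\delta|a-a_0|})$ of the total in the pinned cases, and $O(f^{-1/2}e^{-\delta(a-m)-\delta(a-a_0)^2/f})$ in the free case. Smaller $m$ account for an exponentially small proportion. So do all $m>f/2$ unless $\gamma>\gamma_+$, and in that case their counts $\binom{f-m-1}{f-g-1}$ decrease geometrically in $m$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{The constant factor}
We have not determined the constant in \eqref{eq:main-b}. By Theorem~\ref{thm:structure}, it is governed by the patterns of elements near $r$ and of gaps near $2r$. It would be interesting to compute it, for example in the range where the count by multiplicity and genus has order $\rho^{m+g}$. Estimates up to a constant factor are too coarse to decide the Fibonacci inequality conjectured by Bras-Amor\'os~\cite{bras}, whose weak form was recently proved by Liu~\cite{liu}.

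\subsection{Extreme ranges}
Theorem~\ref{thm:main} excludes $g/f\to1/2$ and $g/f\to1$, although Proposition~\ref{prop:upper} still gives an upper bound there. For unbounded depth, we do not know the true size of the error term in \eqref{eq:main-a} or the scale of $h-2r$.

\subsection{Embedding dimension}
One would like to prescribe the number of generators as well. Theorem~\ref{thm:rearrange} uses the fact that the genus is a linear function of the Kunz word. The number of generators is not, so this problem appears to need another idea.

\begin{thebibliography}{99}

\bibitem{ad} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, \textbf{43} (1978), 183--185.

\bibitem{bacher} R.~Bacher. Generic numerical semigroups. arXiv:2105.04200.

\bibitem{backelin} J.~Backelin. On the number of semigroups of natural numbers. \emph{Mathematica Scandinavica}, \textbf{66} (1990), 197--215.

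\bibitem{bras} M.~Bras-Amor\'os. Fibonacci-like behavior of the number of numerical semigroups of a given genus. \emph{Semigroup Forum}, \textbf{76} (2008), 379--384.

\bibitem{green} B.~Green. The Cameron--Erd\H os conjecture. \emph{Bulletin of the London Mathematical Society}, \textbf{36} (2004), 769--778.

\bibitem{kaplan} N.~Kaplan. Counting numerical semigroups by genus and some cases of a question of Wilf. \emph{Journal of Pure and Applied Algebra}, \textbf{216} (2012), 1016--1032.

\bibitem{kw} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, \textbf{41} (1982), 167--172.

\bibitem{li} S.~Li. Counting numerical semigroups by Frobenius number, multiplicity, and depth. arXiv:2208.14587.

\bibitem{liu} M.~Liu. Genus monotonicity for numerical semigroups. arXiv:2611.38230.

\bibitem{murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM (2003).

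\bibitem{rogozin} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory of Probability and Its Applications}, \textbf{6} (1961), 94--97.

\bibitem{sapozhenko} A.~A. Sapozhenko. The Cameron--Erd\H os conjecture. \emph{Discrete Mathematics}, \textbf{308} (2008), 4361--4369.

\bibitem{seidel} I.~Seidel. Bounds on generalized symmetric numerical semigroups. MIT PRIMES preprint (2022).

\bibitem{singhal} D.~Singhal. Distribution of genus among numerical semigroups with fixed Frobenius number. \emph{Semigroup Forum}, \textbf{104} (2022), 704--723.

\bibitem{zhai} A.~Zhai. Fibonacci-like growth of numerical semigroups of a given genus. \emph{Semigroup Forum}, \textbf{86} (2013), 634--662.

\bibitem{zhu} D.~G. Zhu. Sub-Fibonacci behavior in numerical semigroup enumeration. arXiv:2202.05755.

\end{thebibliography}

\end{document}
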